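\documentclass[12pt]{article}
\usepackage{fullpage,indentfirst}
\usepackage{amsmath,amsfonts,amssymb}

\def\g{\mathfrak{g}}
\def\lt{\mathfrak{t}}
\def\lb{\mathfrak{b}}
\def\lu{\mathfrak{u}}
\def\lL{\mathfrak{l}}
\def\lm{\mathfrak{m}}
\def\lp{\mathfrak{p}}
\def\ls{\mathfrak{s}}
\def\FF{\mathcal{F}}
\def\OO{\mathcal{O}}
\def\Tori{\mathcal{S}}
\def\B{{\bf B}}
\def\Fb{\overline{F}}
\def\Wt{\widetilde{W}}
\def\bs{\backslash}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]

\def\proof{\noindent{\bf Proof:~}}
\def\carre{\hfill $\square$}
\def\vsp{\vspace{3.5mm}}
\def\definition{\noindent{\bf Definition. }}

\newcounter{paragraf}[section]
\renewcommand{\theparagraf}{\thesection.\arabic{paragraf}}
\newcommand{\parag}{\par\vsp\refstepcounter{paragraf}%
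{\bf \theparagraf}\hspace{0.2em}--- }

\begin{document}

\begin{center}
{\large\bf Knop's action of the affine Weyl group\\
and the orbits of a spherical subgroup\\
in the affine flag manifold}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $F$ be a complete discretely valued field of characteristic zero,
with ring of integers $\OO$ and algebraically closed residue field.
The main examples are $\CC((t))$ and the completed maximal unramified
extension of a $p$-adic field. Let $G$ be a split connected reductive
group over $F$, with Borel subgroup $B=TU$, Weyl group $W$, extended
affine Weyl group $\Wt$ and Iwahori subgroup $I\supset T(\OO)$.
Let $X=G/H$ be a spherical homogeneous space over $F$. The subgroup $H$
need not be reductive, connected or split.

The set $\B(X)$ of $B$-orbits in $X$ is finite. F.~Knop \cite{Kn95}
made $W$ act on it, by an indirect argument, and N.~Ressayre \cite{Re}
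proved that the $W$-orbits are separated by their {\it types}, that is,
by the maximal tori of the stabilizers. The corresponding set for the
affine flag manifold is $I\bs X(F)$. It is infinite in general, and it
contains the set of $H(F)$-orbits in $G(F)/I$. Over a $p$-adic field,
the Iwahori orbits index the standard basis of the affine Hecke module
attached to $X$, which is a basic object of the relative Langlands
program (see \cite{Sh24,Sh26}).

For a group, this set is given by the decomposition of Iwahori and
Matsumoto \cite{IM}. For symmetric spaces, it was described by Chen and
Yi \cite{CY}, Broussous \cite{Bro} and Shtotland \cite{Sh24}, following
\cite{BO,DS}; Shtotland also constructed an action of $\Wt$. These
works rest on the tori which are stable by the involution. For a general
spherical space, the $G(\OO)$-orbits are known when $X$ is defined over
the residue field \cite{LV}, and at almost all places of a number field
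\cite{Sa}, where some Iwahori orbits are also described. At the other
places one has polar decompositions up to a compact set \cite{KK}.

We classify the Iwahori orbits for every spherical space. We need no
integral model of $X$. We only assume that $X$ is {\it tame}
(Paragraph~\ref{par:tame}). This always holds in residue characteristic
zero, and otherwise excludes a finite set of primes which depends only
on $G$ and $X$ over $\Fb$. For $V\in\B(X)$, let $\Lambda_V$ be the dual
of the lattice of weights of $B$ in the function field of $V$.
We prove:

\vsp
{\bf Theorem}
{\it Assume that $X$ is tame.
\begin{enumerate}
\item There is a canonical bijection
$$I\bs X(F)\ \simeq\ T(\OO)U(F)\bs X(F).$$
Hence $I\bs X(F)$ is a disjoint union of $\Lambda_V$-torsors, one for
each $V\in\B(X)$ defined over $F$.
\item The group $\Wt$ acts on this set. The simple affine reflections
act on the left-hand side by Knop's rules, the translations act on the
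right-hand side through $T(F)$, and the projection to $\B(X)$ is
equivariant for Knop's action of $W$.
\end{enumerate}}

When $F=\CC((t))$ and $X$ is defined over $\CC$, this reads
$$
X(F)=\coprod_{V\in\B(X)}\ \coprod_{\lambda\in\Lambda_V} I\,t^\lambda x_V,
\qquad
t^\nu w.(V,\lambda)=(wV,\,\nu+w\lambda),
$$
for suitable points $x_V\in V$. We also obtain a length formula, an
exact Cartan decomposition, and the classification of the Iwahori orbits
over a $p$-adic field for all groups which split over an unramified
extension. Ramified groups $G$ and the excluded primes are not treated.

The proof provides one set of representatives for both sides of the
bijection. It consists of points $x$ fixed by a subtorus $S$ of $T$,
such that a generic element of $(\lt/\ls)^*$ vanishes on the isotropy
algebra of $x$. This condition involves neither $B$ nor $I$, so the
normalizer of $T$ acts. In particular we get a direct construction of
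Knop's original action on the whole of $\B(X)$.

Several ideas are borrowed. For the open orbit of a non-degenerate
variety, our representatives are the flats of Knop \cite{Kn94}, who
related the cotangent bundle to the orbits of maximal rank in
\cite{Kn95}. The passage to the fixed points of $S$ is Ressayre's.
Detecting the absence of tori in a stabilizer by a generic value of a
moment map is a device from the theory of quivers \cite{CBV}.
Diagonalization along a Moy--Prasad filtration is standard, see
\cite{Ad}.

Section~\ref{sec:def} fixes the notation. In Section~\ref{sec:flats} we
construct the representatives and compare them with the $U$-orbits.
In Section~\ref{sec:type} we attach a torus to each Iwahori orbit.
The two assertions of the theorem are proved in Sections~\ref{sec:main}
and~\ref{sec:action}. The last section contains the applications.

\section{Definitions and notation}
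\label{sec:def}

\parag
If a group $\Gamma$ acts on $X$, then $\Gamma_x$ is the stabilizer of
$x$ and $X^\Gamma$ is the set of fixed points. We write $\Gamma^\circ$
for the identity component and $\Gamma^S$ for the centralizer of $S$.
Lie algebras are denoted by gothic letters, and the adjoint and
coadjoint actions are written multiplicatively. Let $N$ be the
normalizer of $T$, so that $W=N/T$ and $\Wt=N(F)/T(\OO)$. We regard
$\lt^*=X^*(T)\otimes F$ as the space of $T$-invariants of $\g^*$.

\parag
\label{par:orbits}
In this paragraph and in Section~\ref{sec:flats}, $F$ is any field of
characteristic zero. Let $X$ be a $G$-variety over $F$ which is
homogeneous and spherical over $\Fb$. The set $\B(X)$ of its $B$-orbits
over $\Fb$ is finite \cite{Br86,Vi}. Any spherical variety is a finite
union of homogeneous ones, so our results apply to it orbit by orbit.

Let $V\in\B(X)$. The image $D_V$ of $B_x$ in $T=B/U$ is the same for all
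$x\in V$. Since $B_x$ is the semidirect product of $U_x$ and a
diagonalizable group, some $x\in V$ satisfies $T_x=D_V$. We set
$$
S_V=D_V^\circ,\qquad \Lambda_V=X_*(T/D_V),\qquad A_V=U\bs V.
$$
The {\it rank} of $V$ is $\dim T/S_V$. The variety $A_V$ is a torsor
under the split torus $T/D_V$. If $V$ is defined over $F$, then $A_V$
has an $F$-point by Hilbert's Theorem 90. A homogeneous space of $U$ has
exactly one $U(F)$-orbit of $F$-points, so $U(F)\bs V(F)=A_V(F)$.

The torus $T$ has finitely many stabilizers in $X(\Fb)$. Let $\Tori$ be
the set of their identity components. It is $W$-stable and contains the
tori $S_V$.

\parag
\label{par:rules}
An infinite closed subgroup $\Gamma$ of ${\rm PGL}_2$, over an
algebraically closed field, acts on $\PP^1$ in one of four ways.
\begin{itemize}
\item Type $G$: transitively.
\item Type $U$: with a fixed point and an open orbit.
\item Type $T$: $\Gamma$ is a torus, with two fixed points and an open
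orbit.
\item Type $N$: $\Gamma$ is the normalizer of a torus, with a two-point
orbit and an open orbit.
\end{itemize}
We say that an involution of the set of orbits {\it follows Knop's
rules} if it exchanges the two orbits in type $U$, exchanges the two
fixed points in type $T$, and fixes everything else.
If $P$ is the minimal parabolic subgroup attached to a simple reflection
$s$, the $B$-orbits in $Px$ correspond to the $P_x$-orbits in
$P/B\simeq\PP^1$. In Knop's action, $s$ permutes them by these rules.

\parag
\label{par:tame}
Outside Section~\ref{sec:flats}, $F$ is as in the introduction, with
uniformizer $\varpi$ and residue field $k$ of characteristic $p\geq0$.
When $p=0$, the words ``prime to $p$'' impose no condition.

\vsp
\definition
The space $X$ is {\it tame} if $|W|$ is prime to $p$ and if, for every
$x\in X(\Fb)$ and every set of roots $\Psi$, the number of components of
$T_x\cap\bigcap_{\beta\in\Psi}\ker\beta$ is prime to $p$.

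\vsp
Only finitely many groups occur here. {\it We assume that $X$ is tame.}
We extend a diagonalizable subgroup of $T$ to the $\OO$-group with the
same characters. Then $D_V$ is smooth over $\OO$. So $T\to T/D_V$ is
surjective on $\OO$-points and on each congruence subgroup. Consequently
\begin{equation}
\label{eq:horo}
T(\OO)U(F)\bs X(F)=\coprod_{V\text{ defined over }F}T(\OO)\bs A_V(F),
\end{equation}
and the term indexed by $V$ is a $\Lambda_V$-torsor.

\parag
\label{par:MP}
Let $I$ be the Iwahori subgroup of an alcove in the apartment of $T$.
No relation between $I$ and $B$ is assumed. Choose a point
$e\in X_*(T)\otimes\RR$ of the open alcove such that the values
$\beta(e)$ of the roots are distinct modulo $\ZZ$. Using a Chevalley
basis, set
$$
\g_r=\varpi^{\lceil r\rceil}\lt_\OO\oplus
\bigoplus_\beta\varpi^{\lceil r-\beta(e)\rceil}\g_{\beta,\OO}
\qquad(r\in\RR).
$$
Define $\g^*_r$ by the same formula from the weight spaces of $\g^*$.
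Let $I_r$, for $r>0$, be the Moy--Prasad subgroups at $e$. An index $r+$
denotes the union over all $r'>r$, and $I^+=I_{0+}$.
We use the following facts \cite{MP,KP}.
\begin{itemize}
\item The jumps of the filtration are discrete. If $r\in\ZZ$ then
$\g_r/\g_{r+}\simeq\lt_k$. At the other jumps $\g_r/\g_{r+}$ is a line on
which $T$ acts by a root; we call it a {\it root line}.
\item We have $I=T(\OO)I^+$, $I/I^+=T(k)$ and $I\cap N(F)=T(\OO)$.
The group $I$ is complete for the normal subgroups $I_r$, and
$[I_r,I_{r'}]\subset I_{r+r'}$. There are $T(\OO)$-equivariant
isomorphisms $I_r/I_{r+}\simeq\g_r/\g_{r+}$.
\item If $g\in I_r$ has class $Y$ and if $Z\in\g_{r'}$, then
$gZ-Z\equiv[Y,Z]$ modulo $\g_{(r+r')+}$. The same holds for the
coadjoint action.
\item We have $\g^*_{0+}=\{\eta\in\g^*:\eta(\g_0)\subset\varpi\OO\}$.
\end{itemize}
The same facts hold for the centralizer $L$ of a subtorus of $T$, with
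$L_r=L(F)\cap I_r$. In particular $T_r$ is the congruence subgroup of
level $\lceil r\rceil$. We write $T^+=T_{0+}$.

\section{The flats of a Borel orbit}
\label{sec:flats}

\parag
Let $S\in\Tori$. Let $\Omega_S$ be the open subscheme of the affine space
$X^*(T/S)\otimes\mathbb{A}^1_\ZZ$ formed by the $\chi$ such that
\begin{itemize}
\item[(a)] $\langle\chi,\beta^\vee\rangle\neq0$ for every root $\beta$
of $G^S$;
\item[(b)] $\chi$ is not zero on $X_*(S')$, for every $S'\in\Tori$ which
strictly contains $S$.
\end{itemize}
A root $\beta$ of $G^S$ lies in $X^*(T/S)$ and
$\langle\beta,\beta^\vee\rangle=2$. Moreover $X_*(S')/X_*(S)$ is a direct
summand of $X_*(T/S)$. So $\Omega_S(F)$ is not empty, and neither is
$\Omega_S(k)$ in the situation of Paragraph~\ref{par:tame}.

\vsp
\definition
The {\it variety of flats} is $\FF=\coprod_{S\in\Tori}\FF_S$, where
$$
\FF_S=\{(x,\chi)\in X^S\times\Omega_S\ :\ \chi(\g_x)=0\}.
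$$

The group $N$ acts on $\FF$. Set $L=G^S$. For $x\in X^S$, the algebra
$\g_x$ is the sum of $\lL_x$ and of non-trivial weight spaces of $S$.
So the condition on $\chi$ is equivalent to $\chi(\lL_x)=0$.

\parag
We work over $\Fb$ in this paragraph. The first lemma is essentially
\cite[Proposition~4.2]{Re}.

\begin{lemma}
\label{lem:fix}
If $x\in X^S$, then $(Ux)^S=U^Sx$ and $(Bx)^S=B^Sx$.
\end{lemma}

\proof
Let $u\in U$ with $ux\in X^S$. The tori $S$ and $u^{-1}Su$ are maximal in
$SU_x$, hence conjugate under $U_x$. So we may assume that $u$ normalizes
$S$, and then it centralizes $S$. The second equality follows since
$B=TU$.
\carre

\begin{prop}
\label{prop:normal}
\begin{enumerate}
\item If $(x,\chi)\in\FF_S$ and $V=Bx$, then $S_V=S$ and $T_x=D_V$.
\item Let $V\in\B(X)$, $S=S_V$ and $\chi\in\Omega_S$. Each $U$-orbit in
$V$ contains exactly one point $x$ such that $(x,\chi)\in\FF_S$.
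\end{enumerate}
\end{prop}

\proof
We begin with the second assertion. The torus $T$ permutes the $U$-orbits
of $V$ transitively, so each of them contains a point $x$ fixed by $S$.
Set $Z=Lx$. By Lemma~\ref{lem:fix}, $B^S$ has finitely many orbits in
$Z$. Hence $\dim Z\leq\dim B^S/S$. On the other hand
$\dim B^Sx=\dim B^S/S-\dim U^S_x$. So the codimension $c$ of $B^Sx$ in
$Z$ is at most $\dim U^S_x$.

The form $\chi$ vanishes on $\lb^S\cap\lL_x$, because the image of this
algebra in $\lt$ is $\ls$. Therefore
$$
E=\{\eta\in\lL^*\ :\ \eta=\chi\text{ on }\lb^S,\quad \eta(\lL_x)=0\}
$$
is a non-empty affine space of dimension $c$. By (a), $\chi$ is regular
semisimple in $\lL^*$. As the orbits of a unipotent group in an affine
variety are closed, $U^S$ acts simply transitively on the set of forms
which agree with $\chi$ on $\lb^S$. So $U^S_x$ acts freely on $E$, with
closed orbits of dimension at least $c$. This action is thus transitive,
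and
\begin{equation}
\label{eq:dimZ}
\dim Z=\dim B^S/S.
\end{equation}
For $u\in U^S$, the pair $(ux,\chi)$ lies in $\FF_S$ if and only if
$u^{-1}\chi\in E$. These elements $u$ form one coset of $U^S_x$.
With Lemma~\ref{lem:fix}, this proves the second assertion.

Now let $(x,\chi)\in\FF_S$ and $V=Bx$. Then $S\subset S_V$, and $\chi$
vanishes on the image $\ls_V$ of $\lb_x$ in $\lt$. By (b), $S=S_V$.
If $d\in D_V$, then $dx\in Ux$ and $(dx,\chi)\in\FF_S$. So $dx=x$ by
uniqueness.
\carre

\vsp
For $V\in\B(X)$, let $\FF_V$ be the set of pairs $(x,\chi)\in\FF$ with
$x\in V$.

\begin{prop}
\label{prop:comp}
The sets $\FF_V$ are the connected components of $\FF$.
\end{prop}

\proof
Let $S=S_V$ and let $Z$ be as in the last proof. The tangent space of
$X^S$ at $x$ is $(\g/\g_x)^S=\lL/\lL_x$. So the $L$-orbits in $X^S$ are
open, and $Z$ is a connected component of $X^S$. The part $\FF_Z$ of
$\FF_S$ over $Z$ is the inverse image of $\Omega_S$ under the moment map
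$$
T^*Z=\{(z,\eta)\in Z\times\lL^*:\eta(\lL_z)=0\}\longrightarrow(\lL/\ls)^*.
$$
This map is equivariant, and $\Omega_S$ is transversal to the coadjoint
orbits by (a). So $\FF_Z$ is smooth, of pure dimension
$2\dim Z-2\dim U^S$. By (\ref{eq:dimZ}), this equals $2\dim T/S$.

The pairs $(z,\eta)\in T^*Z$ with $z\in V^S$, $\eta(\lu^S)=0$ and
$\eta|_\lt\in\Omega_S$ form an open subset of a vector bundle over
$V^S=B^Sx$. This set is isomorphic to $U^S\times\FF_V$, so $\FF_V$ is
irreducible. By Proposition~\ref{prop:normal}, $\FF_V$ maps bijectively
onto $A_V\times\Omega_S$, so its dimension is $2\dim T/S$.
Hence the closures of the sets $\FF_V$ are distinct connected components
of $\FF$. Since the sets $\FF_V$ cover $\FF$, they are closed.
\carre

\parag
Let $\underline\chi=(\chi_S)_{S\in\Tori}$ with $\chi_S\in\Omega_S(F)$. Set
$$
Y_{\underline\chi}=\{x\in X(F)\ :\ (x,\chi_S)\in\FF_S\text{ for some }
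S\in\Tori\}.
$$
This set is stable by $T(F)$. If a $U$-orbit is defined over $F$, the
unique point given by Proposition~\ref{prop:normal} is fixed by the
Galois group. Therefore:

\begin{coro}
\label{cor:U}
The set $Y_{\underline\chi}$ meets each $U(F)$-orbit of $X(F)$ in exactly
one point.
\end{coro}

\section{The type of an Iwahori orbit}
\label{sec:type}

\parag
We return to the valued field $F$. The following variant of Glauberman's
fixed point lemma replaces the conjugacy of maximal tori.

\begin{lemma}
\label{lem:average}
Let $\Theta\subset T(\OO)$ be a finite group of order prime to $p$ which
stabilizes an orbit $I^+x\subset X(F)$. Then $\Theta$ has a fixed point in
$I^+x$. Two fixed points which are conjugate under $I_r$ are conjugate
under $I_r\cap(G^\Theta)^\circ$.
\end{lemma}

\proof
Let $J_r$ be the image of $I_r\cap G_y$ in $I_r/I_{r+}$. It does not depend
on $y\in I^+x$, since $I^+$ centralizes $I_r/I_{r+}$. So it is stable by
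$\Theta$. Set $Q_r=(I_r/I_{r+})/J_r$. The $I_{r+}$-orbits in $I_ry$ form a
torsor under $Q_r$.

The groups $J_r$ and $Q_r$ are uniquely divisible by $|\Theta|$. If $p>0$,
they are killed by $p$. If $p=0$, the exponential identifies
$\g_r\cap\g_y$ with $I_r\cap G_y$, so they are $k$-vector spaces.

Taking a barycenter, we see that a $\Theta$-stable $I_r$-orbit contains a
$\Theta$-stable $I_{r+}$-orbit. By completeness, there is $y\in I^+x$ such
that $I_ry$ is $\Theta$-stable for every $r$. By continuity, $\Theta$
fixes $y$.

Let $y'\in I_ry$ be another fixed point. The orbits $I_{r+}y$ and
$I_{r+}y'$ differ by an element of $Q_r^\Theta$. It lifts to
$(I_r/I_{r+})^\Theta$, which is the image of $I_r\cap(G^\Theta)^\circ$.
We iterate and pass to the limit.
\carre

\begin{coro}
\label{cor:tori}
Let $S,S'$ be subtori of $T$, and let $x\in X^S(F)$ and
$x'\in X^{S'}(F)$.
\begin{enumerate}
\item If $x'\in I^+x$, some point of $I^+x$ is fixed by both $S$ and $S'$.
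\item If $S=S'$ and $x'\in I_rx$, then $x'\in L_rx$, where $L=G^S$.
\end{enumerate}
\end{coro}

\proof
Choose a prime $\ell\neq p$. Let $\Theta$ be generated by the
$\ell^n$-torsion of $S$ and $S'$. For large $n$, each of the finitely many
stabilizers of $T$ and kernels of roots contains $SS'$ as soon as it
contains $\Theta$. Apply Lemma~\ref{lem:average}.
\carre

\vsp
\definition
By the first assertion, the tori $T_y^\circ$ for $y\in Ix$ have a largest
element. We call it the {\it type} of $Ix$. It belongs to $\Tori$ and
fixes a point of $I^+x$.

\parag
The type can be read from the Lie algebra. Let $\ls(x)$ be the image of
$\g_x\cap\g_0$ in $\g_0/\g_{0+}=\lt_k$. It depends only on $Ix$.

\begin{prop}
\label{prop:lie}
If $Ix$ has type $S$, then $\ls(x)=X_*(S)\otimes k$.
\end{prop}

\proof
The inclusion $\supset$ is clear. Let $Y\in\g_x\cap\g_0$, with image
$\bar Y\in\lt_k$. The roots which vanish on $\bar Y$ form a closed
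subsystem $\Psi$. Let $M\supset T$ be the connected reductive subgroup with
roots $\Psi$.

Suppose that $Y\in\lm+\g_r$, and that $\g_r/\g_{r+}$ is the line of a root
outside $\Psi$. The bracket with $\bar Y$ is bijective on this line, so an
element of $I_r$ moves $Y$ into $\lm+\g_{r+}$. In the limit, after
replacing $x$ by a point of $I^+x$, we have $Y\in\lm$.

The semisimple part $Y_s$ of $Y$ lies in the algebraic Lie algebra
$\lm\cap\g_x$. Choose $m\in M(\Fb)$ such that $Z=mY_s$ lies in
$\lt\otimes\Fb$. Then $Z$ belongs to the Lie algebra of $T_{mx}$. We claim
that, for every $\psi\in X^*(T)$,
\begin{equation}
\label{eq:red}
\psi(Z)\text{ is integral, and its reduction is }\psi(\bar Y).
\end{equation}
If $\psi$ is a character of $M$, then $\psi(Z)=\psi(Y)$ and the claim is
clear. If $\psi\in\Psi$, then $\psi(Z)$ is an eigenvalue of ${\rm ad}\,Y$
on $\lm$. This operator maps $\lm\cap\g_r$ into $\lm\cap\g_{r+}$ for all
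$r$, so its eigenvalues have positive valuation, as required.
These two kinds of characters generate a subgroup of $X^*(T)$ whose index
divides the index of connection of $\Psi$. The prime factors of that index
divide $|W|$. This proves (\ref{eq:red}).

The group $D=T_{mx}\cap\bigcap_{\beta\in\Psi}\ker\beta$ is central in $M$.
So it fixes $x$, and $D^\circ\subset S$. The lattice $X^*(T/D)$ is
generated by $X^*(T/T_{mx})$ and $\Psi$. By (\ref{eq:red}), it vanishes on
$\bar Y$. By tameness, its index in $X^*(T/D^\circ)$ is prime to $p$.
Hence $\bar Y\in X_*(D^\circ)\otimes k\subset X_*(S)\otimes k$.
\carre

\section{Iwahori orbits and flats}
\label{sec:main}

\parag
The set $\Omega_S(\OO)$ consists of the $\chi\in X^*(T/S)\otimes\OO$ whose
reduction satisfies (a) and (b). It is not empty. We first show that every
Iwahori orbit meets the flats.

\begin{prop}
\label{prop:exist}
Let $y\in X^S(F)$, where $S$ is the type of $Iy$. Let $L=G^S$ and
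$\chi\in\Omega_S(\OO)$.
\begin{enumerate}
\item For each $\psi\in X^*(T/S)\otimes\OO$, some element of
$\psi+\lL^*_{0+}$ vanishes on $\lL_y$.
\item If $r>0$ and some $\eta\in\chi+\lL^*_r$ vanishes on $\lL_y$, there is
$g\in L_r$ such that $(gy,\chi)\in\FF_S$.
\end{enumerate}
\end{prop}

\proof
By Proposition~\ref{prop:lie}, $\psi$ maps $\lL_y\cap\lL_0$ into
$\varpi\OO$. This module is a direct summand of $\lL_0$. So the restriction
of $\psi$ extends to an element of $\lL^*_{0+}$, which we subtract from
$\psi$. This proves the first assertion.

For the second one, we modify $(y,\eta)$ so that
$\eta\in\chi+\lL^*_{r+}$. Suppose that $\lL_r/\lL_{r+}$ is the line of a
root $\beta$. Since $\langle\chi,\beta^\vee\rangle$ is a unit, the map
$Y\mapsto Y\chi$ is a bijection from this line onto $\lL^*_r/\lL^*_{r+}$.
So we can replace $(y,\eta)$ by $(gy,g\eta)$ for a suitable $g\in L_r$.

Suppose that $r\in\ZZ$. As $\eta$ and $\chi$ vanish on $\ls$, the component
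of $\eta-\chi$ in $\lt^*$ is $\varpi^r\psi$ with
$\psi\in X^*(T/S)\otimes\OO$. We keep $y$, and subtract from $\eta$ the
product of $\varpi^r$ and the form given by the first assertion.

We iterate. The product of the elements used converges to some $g\in L_r$,
and the forms converge to $\chi$. So $\chi$ vanishes on $\lL_{gy}$.
\carre

\parag
The next proposition is the key to uniqueness. We join two points of the
flats by an analytic curve, and use the fact that a unit on this curve has
constant valuation.

\begin{prop}
\label{prop:rigid}
Let $(x,\chi)$ and $(x',\chi')$ belong to $\FF_S(F)$, with
$\chi,\chi'\in\Omega_S(\OO)$. Assume that $x'=gx$ with $g\in L_r$, where
$L=G^S$ and $r>0$. Then:
\begin{enumerate}
\item $x'\in T(\OO)U(F)x$;
\item if $\chi=\chi'$, then $x'\in T_rx$.
\end{enumerate}
\end{prop}

\proof
Set $V=Bx$ and $\eta=g^{-1}\chi'$. The forms $\chi$ and $\eta$ both vanish
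on $\lL_x$, and $\eta\in\chi'+\lL^*_r$. Let $c$ be a variable, and set
$$
\eta_c=(1-c)\chi+c\eta,\qquad \psi_c=(1-c)\chi+c\chi'.
$$
The reduction of $\psi_c$ lies in $\Omega_S(k)$ except for finitely many
values of $c$, all different from $0$ and $1$. Let $f\in\OO[c]$ be monic,
with reduction vanishing exactly at these values. Let $R$ be the
$\varpi$-adic completion of $\OO[c,1/f]$. Since $R/\varpi R$ is a domain,
$R$ is a domain and
\begin{equation}
\label{eq:units}
R[1/\varpi]^\times=\varpi^\ZZ R^\times .
\end{equation}

We diagonalize $\eta_c\in\psi_c+\lL^*_{0+}\otimes R$ over $R$. Run through
the root lines of $L$ by increasing level. At the line of $\beta$, apply
the element $u_\beta(\pm b/\langle\psi_c,\beta^\vee\rangle)$ of the root
subgroup, where $b$ is the current coefficient of weight $\beta$. For the
right sign, this cancels $b$ modulo higher levels. The product of these
elements converges to some $h_c\in L(R[1/\varpi])$. The form
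$\chi_c=h_c\eta_c$ belongs to $\lt^*_\OO\otimes R$, vanishes on $\ls$ and is
congruent to $\psi_c$ modulo $\varpi$. So $\chi_c\in\Omega_S(R)$.

The construction commutes with the specialization of $c$. Thus $h_0=1$, and
$h_1\in L_r$ because $\eta\in\lt^*+\lL^*_r$. The element $h_1g^{-1}$ of
$L_r$ maps the regular form $\chi'$ into $\lt^*$. So it normalizes $T$, and
it lies in $T_r$. Hence
\begin{equation}
\label{eq:end}
h_1x\in T_rx'.
\end{equation}

The pair $(h_cx,\chi_c)$ is a morphism from the connected scheme
${\rm Spec}\,R[1/\varpi]$ to $\FF_S$, and it takes the value $(x,\chi)$.
By Proposition~\ref{prop:comp}, it factors through $\FF_V$. Compose it with
the projection $\FF_V\to A_V$, and identify $A_V$ with $T/D_V$ by means of
the point $Ux$. Each character of $T/D_V$ then gives a unit $\varphi$ of
$R[1/\varpi]$ such that $\varphi(0)=1$. By (\ref{eq:units}),
$\varphi\in R^\times$, so $\varphi(1)\in\OO^\times$. Therefore the image of
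$h_1x$ in $A_V$ lies in $(T/D_V)(\OO)$. The first assertion follows from
(\ref{eq:end}) and Paragraph~\ref{par:tame}.

If $\chi=\chi'$, set $n=\lceil r\rceil-1$. Then
$\varpi^{-n}(\eta-\chi)\in\lL^*_{0+}$. We repeat the argument with
$$
\eta_c=\chi+c\,\varpi^{-n}(\eta-\chi),\qquad\psi_c=\chi,\qquad f=1,
$$
and with the point $c=\varpi^n$ in place of $c=1$. Now $R/\varpi R=k[c]$,
whose units are constant. So $\varphi\in1+\varpi cR$, and
$\varphi(\varpi^n)\equiv1$ modulo $\varpi^{\lceil r\rceil}$. Hence
$x'\in U(F)tx$ for some $t\in T_r$. Since $(tx,\chi)$ and $(x',\chi)$ both
lie in $\FF_S$, Proposition~\ref{prop:normal} gives $x'=tx$.
\carre

\parag
Let $\FF^\circ$ be the set of pairs $(x,\chi)\in\FF_S(F)$ with
$S\in\Tori$ and $\chi\in\Omega_S(\OO)$. It is stable by $N(F)$.
We can now classify the orbits.

\begin{theo}
\label{th:bij}
Choose $\chi_S\in\Omega_S(\OO)$ for each $S\in\Tori$.
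\begin{enumerate}
\item The inclusion of $Y_{\underline\chi}$ in $X(F)$ induces bijections
$$
T^+\bs Y_{\underline\chi}\simeq I^+\bs X(F),\qquad
T(\OO)\bs Y_{\underline\chi}\simeq I\bs X(F).
$$
\item For $(x,\chi)$ and $(x',\chi')$ in $\FF^\circ$, we have
$$
x'\in Ix\iff x'\in T(\OO)U(F)x.
$$
This defines a bijection $I\bs X(F)\simeq T(\OO)U(F)\bs X(F)$, which does
not depend on $\underline\chi$.
\item If $(x,\chi)\in\FF^\circ$ and $V=Bx$, then $Ix$ has type $S_V$, and
the image of $I_x$ in $T(k)$ is $D_V(k)$.
\end{enumerate}
\end{theo}

\proof
By Proposition~\ref{prop:exist}, every $I^+$-orbit meets
$Y_{\underline\chi}$.

Let $(x,\chi)\in\FF^\circ\cap\FF_S$, and let $S_1\supset S$ be the type of
$Ix$. As $\chi$ vanishes on $\g_x$, its reduction vanishes on $\ls(x)$.
By Proposition~\ref{prop:lie} and (b), $S_1=S$.

Let $(x',\chi')\in\FF^\circ$ with $x'\in I^+x$. By what precedes, this pair
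also lies in $\FF_S$. By Corollary~\ref{cor:tori}, $x'\in L_{0+}x$.
Proposition~\ref{prop:rigid} gives $x'\in T(\OO)U(F)x$, and
$x'\in T^+x$ when $\chi=\chi'$. Since $I=T(\OO)I^+$, this proves the first
assertion and the implication $\Rightarrow$ of the second.

So we have a well defined map $I\bs X(F)\to T(\OO)U(F)\bs X(F)$.
By Corollary~\ref{cor:U}, its source and its target are both identified
with $T(\OO)\bs Y_{\underline\chi}$. Hence it is bijective, which proves
the other implication.

Finally, let $t\in T(\OO)$. Its reduction comes from $I_x$ if and only if
$tx\in I^+x$. By the first assertion, this means $tx\in T^+x$. We conclude
with the equality $T_x=D_V$.
\carre

\vsp
We call $V$ the {\it Borel orbit of $Ix$}. The {\it rank} of $Ix$ is the
rank of $V$.

\section{Knop's action of $\Wt$ on the Iwahori orbits}
\label{sec:action}

\parag
The group $N$ permutes the connected components of $\FF$.
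By Proposition~\ref{prop:comp}, we obtain an action of $W$ on $\B(X)$.

In the second assertion of Theorem~\ref{th:bij}, the right-hand side does
not involve $I$. So the equivalence relation $x'\in Ix$ on $\FF^\circ$ is
the same for all the alcoves of the apartment of $T$. As $N(F)$ permutes
these alcoves, it preserves this relation. We obtain an action of $\Wt$ on
$I\bs X(F)$.

Explicitly, if $n$ represents $w$, these two actions are
\begin{equation}
\label{eq:action}
w.Bx=Bnx\quad\text{for }(x,\chi)\in\FF,\qquad\qquad
w.Ix=Inx\quad\text{for }(x,\chi)\in\FF^\circ .
\end{equation}
Both preserve the rank. It remains to compute the simple reflections.

\parag
We need two lemmas on parahoric subgroups.

\begin{lemma}
\label{lem:open}
Let $P\supset I$ be a parahoric subgroup and let $x\in X(F)$. The image of
$P_x$ in the reductive quotient of $P$ is a closed subgroup, and it has an
open orbit in the flag variety $P/I$.
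\end{lemma}

\proof
The group $P_x$ is the group of $\OO$-points of an affine group scheme of
finite type, the closure of $G_x$ in the parahoric model. Its points modulo
$\varpi^m$ form an algebraic group over $k$ \cite{Gr}. Decreasing sequences
of closed subgroups are stationary, so this projective system has the
Mittag-Leffler property. Hence the image of $P_x$ is the image of the
$m$-th group for large $m$. In particular it is closed, and its formation
commutes with extensions of $k$.

So we may replace $F$ by an extension with the same uniformizer and with
uncountable algebraically closed residue field. By Theorem~\ref{th:bij} and
(\ref{eq:horo}), there are only countably many orbits in $P/I$. One of them
must be open.
\carre

\vsp
Let $s$ be a simple affine reflection, with gradient root $\alpha$, and let
$P=I\cup IsI$. By the lemma, the image $\Gamma$ of $P_x$ in
${\rm Aut}(P/I)={\rm PGL}_2(k)$ has one of the four types of
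Paragraph~\ref{par:rules}. The $I$-orbits in $Px$ correspond to the
$\Gamma$-orbits in $\PP^1(k)$.

\begin{lemma}
\label{lem:rank}
In types $T$ and $N$, the rank of the open orbit exceeds by one the rank of
the others.
\end{lemma}

\proof
The image of $P_x$ in the reductive quotient is an extension of $\Gamma$ by
a central subgroup $C$. Since $p\neq2$, $\Gamma$ has no non-trivial
unipotent element. So, for $y\in Px$, the image of $I_y$ in $T(k)$ is an
extension by $C$ of the stabilizer in $\Gamma$ of the corresponding point
of $\PP^1$. This stabilizer is finite for the open orbit, and has dimension
one otherwise. We conclude by the third assertion of Theorem~\ref{th:bij}.
\carre

\begin{theo}
\label{th:action}
\begin{enumerate}
\item The action (\ref{eq:action}) of $W$ on $\B(X)$ is Knop's action.
\item The simple affine reflections act on $I\bs X(F)$ by Knop's rules.
\item The map which sends an Iwahori orbit to its Borel orbit is
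equivariant for $\Wt\to W$. A translation $\nu\in X_*(T)$ acts on
$T(\OO)\bs A_V(F)$ by $\nu(\varpi)$.
\item The $\Wt$-orbits in $I\bs X(F)$ are in bijection with the $W$-orbits
in the finite set $B(F)\bs X(F)$.
\end{enumerate}
\end{theo}

\proof
Let $n\in N(F)\cap P$ represent $s$. By (\ref{eq:action}), $s$ induces an
involution of the set of $I$-orbits in each $P$-orbit. In type $G$ there is
nothing to prove.

Let $(y,\chi)\in\FF^\circ$, and assume that $Iy$ corresponds to a fixed
point in $\PP^1$. This means that $P_y\subset I$. If $ny$ were in $Iy$, then
$n$ would lie in $IP_y=I$, which is false. So $s$ moves every fixed point.
In type $U$, it must exchange the two orbits. In type $T$, it is an
involution of a set with three elements which moves both fixed points, so
it exchanges them. In type $N$, it fixes both orbits, because their ranks
differ. This proves the second assertion.

The same argument, over $\Fb$ and with $B$ and a minimal parabolic subgroup
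in place of $I$ and $P$, proves the first assertion. The third one is
immediate from (\ref{eq:action}). It shows that the quotient of
$I\bs X(F)$ by $X_*(T)$ is $B(F)\bs X(F)$. This set is finite, since the
image of $X_*(T)$ has finite index in each $\Lambda_V$. The last assertion
follows.
\carre

\section{Some consequences}

\parag
Let $F=\CC((t))$, and assume that $X$ is defined over $\CC$. Choose the
$\chi_S$ in $\Omega_S(\CC)$. For each $V\in\B(X)$, choose a point
$x_V\in V(\CC)\cap Y_{\underline\chi}$. Since $Tx_V\simeq T/D_V$, each
$\lambda\in\Lambda_V$ defines a point $t^\lambda x_V$ of $X(F)$.

\begin{coro}
\label{cor:loop}
The points $t^\lambda x_V$, for $V\in\B(X)$ and $\lambda\in\Lambda_V$, form
a set of representatives of $I\bs X(F)$. The action of $\Wt$ is
$t^\nu w.(V,\lambda)=(wV,\nu+w\lambda)$. If the stabilizers of $B$ in $X$
are connected, two Iwahori orbits are conjugate under $\Wt$ if and only if
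their Borel orbits have the same type in the sense of \cite{Re}.
\end{coro}

\proof
The set $A_V(\CC)$ lies in a single $T(\OO)$-orbit. This gives a base point
in each of the torsors (\ref{eq:horo}), and $N(\CC)$ permutes these base
points. The first two statements follow from Theorems~\ref{th:bij}
and~\ref{th:action}. If $D_V$ is connected, $X_*(T)$ maps onto $\Lambda_V$.
The last statement then follows from the main theorem of \cite{Re}, which
says that the $W$-orbits in $\B(X)$ are the sets of orbits of a given type.
\carre

\vsp
For example, let $G={\rm PGL}_2^3$ and let $H$ be the diagonal. There is one
Borel orbit of rank $3$, and there are four of rank $2$. So the Iwahori
orbits form one copy of $\ZZ^3$ and four copies of $\ZZ^2$. In the tree of
${\rm PGL}_2$, they are the triples of oriented edges which span a tripod,
and those which lie on a line.

\parag
We keep these assumptions, and let $I$ be the inverse image of $B(\CC)$ in
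$G(\OO)$. We extend the length formula of \cite{IM}. Let $(e_j)$ be a basis
of the complex Lie algebra of $G$ formed of root vectors and of elements of
the Lie algebra of $T$. Let $\beta_j$ be the weight of $e_j$. Set
$\varepsilon_j=1$ if $\beta_j$ is a negative root, and $\varepsilon_j=0$
otherwise.

\begin{prop}
Assume that $X$ has a $G$-invariant volume form $\omega$. Set
$$
l(V,\lambda)=\max_J\ \sum_{j\in J}
\big(\langle\beta_j,\tilde\lambda\rangle-\varepsilon_j\big),
$$
where $\tilde\lambda$ is a rational cocharacter of $T$ which lifts
$\lambda$, and $J$ runs over the sets such that $(e_jx_V)_{j\in J}$ is a
basis of the tangent space of $X$ at $x_V$. Then $l(V,\lambda)$ does not
depend on the lift. In each orbit of $P=I\cup IsI$, the value of $l$ on the
open $I$-orbit exceeds by one its value on the others.
\end{prop}

\proof
For $y\in X(F)$, the module $\g_0y$ is a lattice in the tangent space at
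$y$. Let $-l(y)$ be the valuation of $\omega$ on a basis of this lattice.
Then $l(y)$ depends only on $Iy$. For $y=t^\lambda x_V$, translation by
$t^{-\tilde\lambda}$ carries the generators $t^{\varepsilon_j}e_jy$ to the
vectors $t^{\varepsilon_j-\langle\beta_j,\tilde\lambda\rangle}e_jx_V$.
Hence $l(y)=l(V,\lambda)$.

The same construction with the Lie algebra $\lp$ of $P$ gives a function
which is constant on $Py$. The lattice $\g_0y$ has colength $0$ in $\lp y$
if $\g_y\cap\lp$ maps onto the line $\lp/\g_0$, and colength $1$ otherwise.
In residue characteristic zero, the closure of $G_y$ in the parahoric model
is smooth. So $\g_y\cap\lp$ maps onto the Lie algebra of the image of $P_y$
in ${\rm PGL}_2$. Thus the colength is $0$ exactly for the open orbit.
\carre

\parag
We return to a general $F$ and a general tame $X$, and we take for $I$ the
inverse image of $B(k)$ in $G(\OO)$. Let $V_0$ be the open $B$-orbit, and
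let $W_0$ be its stabilizer in $W$. By Theorem~\ref{th:action}, $W_0$ acts
by affine transformations on the $\Lambda_{V_0}$-torsor
$T(\OO)\bs A_{V_0}(F)$.

\begin{coro}
There is a canonical bijection
$$
G(\OO)\bs X(F)\ \simeq\ W_0\bs\big(T(\OO)\bs A_{V_0}(F)\big).
$$
\end{coro}

\proof
By \cite{Kn95}, $V_0$ has maximal rank, and $W$ is transitive on the Borel
orbits of this rank. So it suffices to show that, in each orbit $G(\OO)x$,
the Iwahori orbits of this rank form exactly one $W$-orbit.

By Lemma~\ref{lem:open}, the Iwahori orbits in $G(\OO)x$ are the orbits of
a closed subgroup in the flag variety of $G_k$, and one of them is open.
For any other orbit, some simple reflection $s$ of $W$ leads to an orbit of
larger dimension in the same orbit of $I\cup IsI$. In type $U$, this step
is the action of $s$. In types $T$ and $N$, it raises the rank, by
Lemma~\ref{lem:rank}. So the orbits of largest rank in $G(\OO)x$ form one
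$W$-orbit.

It remains to find one orbit whose rank is at least that of $V_0$. Let
$f_1,\dots,f_d\in F(X)$ be $B$-eigenfunctions whose weights $\psi_i$ form a
basis of $X^*(T/D_{V_0})$. Scale them so that the rational functions
$g\mapsto f_i(gx)$ on $G_\OO$ are units at the generic point of $G_k$. They
are then regular and invertible on a $B_\OO$-stable open subscheme which
meets $G_k$. Let $g$ be an $\OO$-point of it. If $h\in I$ fixes $gx$, we
reduce the equality $f_i(hgx)=f_i(gx)$ modulo $\varpi$, and find that
$\psi_i$ is trivial on the image of $h$ in $T(k)$. So the image of $I_{gx}$
is contained in $D_{V_0}(k)$, and $Igx$ has the required rank.
\carre

\vsp
The image of $W_0$ in ${\rm GL}(\Lambda_{V_0})$ is the little Weyl group
\cite{Kn95}. When $F=\CC((t))$ and $X$ is defined over $\CC$, the action is
linear, and we recover the parameter set of \cite{LV,Br90}. In general, bad
reduction of $X$ only changes the linear action into an affine one.

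\parag
To descend to $p$-adic fields, we need one more property of the
stabilizers.

\begin{prop}
\label{prop:conn}
For every $x\in X(F)$, the pro-algebraic group $I^+_x$ is connected. Hence
the group of components of $I_x$ is $D_V/S_V$, where $V$ is the Borel orbit
of $Ix$.
\end{prop}

\proof
We may assume that $(x,\chi)\in\FF^\circ\cap\FF_S$. It suffices to show that
the image $J_r$ of $I_r\cap G_x$ in $I_r/I_{r+}$ is a $k$-subspace for every
$r>0$. On the line of a root which is not trivial on $S$, this holds because
$J_r$ is stable by $S(k)$.

At the other jumps, $I_r=I_{r+}L_r$. If the class of $g\in L_r$ lies in
$J_r$, then $gx\in I_{r+}x$. So $gx\in L_{r+}x$ by
Corollary~\ref{cor:tori}. Thus $J_r$ is the image of $L_r\cap G_x$.

Suppose that $r\in\ZZ$, and that the class of $t\in T_r$ lies in $J_r$. Then
$tx\in L_{r+}x$, so $tx\in T_{r+1}x$ by Proposition~\ref{prop:rigid}. By
tameness, $D_V\cap T_r=S\cap T_r$. Therefore $J_r=X_*(S)\otimes k$.

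Suppose that $\lL_r/\lL_{r+}$ is a root line, and that some
$g\in L_r\cap G_x$ has a non-zero class. The form $\zeta=g\chi-\chi$
vanishes on $\lL_x$ and generates $\lL^*_r/\lL^*_{r+}$. Let $g'$ be any
element of $L_r$. For a suitable $b\in\OO$, the form $g'(\chi+b\zeta)$ lies
in $\chi+\lL^*_{r+}$, and it vanishes on $\lL_{g'x}$.
By Proposition~\ref{prop:exist}, $(g''g'x,\chi)\in\FF_S$ for some
$g''\in L_{r+}$. By Proposition~\ref{prop:rigid}, $g''g'x\in T_rx$. Since
$r\notin\ZZ$, we have $T_r\subset I_{r+}$. So the class of $g'$ lies in
$J_r$, and $J_r$ is the whole line.
\carre

\vsp
Let $F_0$ be a finite extension of $\mathbb{Q}_p$, with residue field
$\mathbb{F}_q$. Let $F$ be its completed maximal unramified extension, with
Frobenius $\sigma$. Let $G$ be a connected reductive group over $F_0$ which
splits over $F$, and let $X$ be a tame spherical homogeneous space over
$F_0$. By Bruhat--Tits theory \cite{KP}, we can choose $T$ and $I$ stable by
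$\sigma$, and $I^\sigma$ is an Iwahori subgroup of $G(F_0)$. Since
$\FF^\circ$ depends only on $T$, it is stable by $\sigma$. This gives the
action of $\sigma$ on the parameters (\ref{eq:horo}), even when $B$ is not
stable by $\sigma$.

\begin{theo}
The image of the map $I^\sigma\bs X(F_0)\to I\bs X(F)$ is the set of
parameters fixed by $\sigma$. The fiber over such a parameter, with Borel
orbit $V$, has $|(D_V/S_V)^\sigma|$ elements. In particular, if $G$ is split
over $F_0$, then $I^\sigma\bs X(F_0)$ is in bijection with
$$
\coprod_{V\text{ \rm defined over }F_0}
\Lambda_V\times(D_V/S_V)(\mathbb{F}_q).
$$
\end{theo}

\proof
We use Lang's theorem for pro-algebraic groups \cite{Gr}: on a connected
group, the map $h\mapsto\sigma(h)^{-1}h$ is onto. Applied to $I$, it shows
that every $\sigma$-stable orbit contains a point $x\in X(F_0)$. It also
shows that the $I^\sigma$-orbits of such points correspond to the
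$\sigma$-conjugacy classes of the group of components of $I_x$.
By Proposition~\ref{prop:conn}, this is the finite abelian group $D_V/S_V$.
Its coinvariants and its invariants have the same order.

If $G$ is split, we take $T$ and $B$ split over $F_0$. Then $\sigma$
stabilizes $T(\OO)\bs A_V(F)$ exactly when $V$ is defined over $F_0$. In
that case it acts trivially on this torsor, because it acts trivially on
$\Lambda_V$ and $A_V$ has an $F_0$-point.
\carre

\end{document}
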